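\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\title{On the sufficiency of new ramification breaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N/K$ be a fully ramified $C_p^2$-extension of $p$-adic fields, $p$ odd,
with one ramification break $b$. Byott and Elder showed that the Galois module
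structure of the ideals of $N$ depends on the second refined break $b_*$ when
$b_*<(p-1+1/p)b$. They determined the structure for $b_*=pb$ and conjectured
that it is the same throughout $(p-1+1/p)b<b_*\le pb$. We determine it for all
$b_*>(p-1)b$. This proves the conjecture, with a correction that is needed when
$b$ is large. The constant $p-1$ is optimal: below it a further break is
necessary, and for $p\ge5$ the number of parameters is unbounded.
\end{abstract}

\section{Introduction}

Let $p$ be an odd prime and $K$ a finite extension of $\bQ_p$. Write $e$ for
its absolute ramification index, $\bF_q$ for its residue field and $T$ for its
maximal unramified subfield. If $N/K$ is a fully ramified Galois $p$-extension
with group $G$, then each ideal $\euP_N^r$ is a lattice over $\euO_T[G]$. We
ask which invariants of $N/K$ suffice to determine these lattices.

The usual ramification breaks do not suffice. Byott and Elder discovered this
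when they computed the lattices for biquadratic extensions with one break
\cite{BE02}. They went on to define refined breaks \cite{BE05}, and in
\cite{BE09} they proved that the second refined break is necessary in most of
its range. Since then Keating has related this break to an index of
inseparability \cite{Keating}, and Elder and Keating have studied refined breaks
in characteristic $p$ \cite{EK}. The case where the second refined break is
maximal led to the theory of Galois scaffolds \cite{Elder,BCE}. To our
knowledge, for odd $p$ it has remained the only case in which the
$\euO_T[G]$-structure is known for a $C_p^2$-extension with one break.

\subsection{The second refined break}

From now on $N/K$ is fully ramified with group
$G=\langle\gamma,\sigma\rangle\cong C_p^2$ and a single ramification break $b$.
Thus $p\nmid b$ and $0<b<pe/(p-1)$. We write $v=v_N$ and $\euP=\euP_N$. When
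two such extensions $N,N'$ of $K$ are compared, their groups are identified by
means of the chosen generators, and a prime marks the objects attached to $N'$.

We recall the definitions of \cite[\S2]{BE09}. Take $\rho\in N$ with
$v(\rho)=b$. There is a unique root of unity $\omega\in T$ with
$v((\gamma-1)\rho+\omega(\sigma-1)\rho)>2b$, and $\omega\notin\bZ_p$. Put
\[
\Theta=\gamma\sigma^{[\omega]},\qquad
\sigma^{[\omega]}=\sum_{i=0}^{p-1}\binom{\omega}{i}(\sigma-1)^i,\qquad
b_*=v((\Theta-1)\rho)-v(\rho).
\]
The \emph{second refined break} $b_*$ satisfies $b<b_*\le pb$ and is
independent of $\rho,\gamma,\sigma$.

The main theorem of \cite{BE09}, Theorem 12, computes the rank of
$(\Theta-1)^{p-1}$ on $\euP^r/p\euP^r$. It shows that the structure of $\euP^r$
depends on $b_*$ when $b_*<(p-1+1/p)b$. Theorem 18 of that paper gives the
structure when $b_*=pb$. For $(p-1+1/p)b<b_*<pb$, the range of \emph{near
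maximal refined ramification}, it is conjectured in \cite[\S3]{BE09} that the
structure does not depend on $b_*$ and is the one found for $b_*=pb$. We take up
three questions.
\begin{enumerate}
\item Is this conjecture true?
\item How far down in $b_*$ do $b$, $\omega$ and $b_*$ determine the structure?
\item Where they do not, can a few more invariants complete the list?
\end{enumerate}

\subsection{Outline}

In \S2 we construct elements of $N$ with controlled Galois action. In \S3 we
use them to decompose every ideal explicitly whenever $b_*>(p-1)b$
(Theorem~\ref{main}). There is no further condition on $K$ or $b$. The
conjecture follows (Corollary~\ref{conj}), except that its formula must be
corrected when $b>p^2e/(p^2-1)$. We also obtain a complete set of invariants in
this range (Corollary~\ref{class}).

In \S4 we show that $(p-1)b$ is the true threshold. We define a further break
$b_{**}\ge b_*$ and prove that it is necessary whenever $b_{**}<(p-1)b$
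(Theorem~\ref{third}). Consequently $b$, $\omega$ and $b_*$ fail to determine
the structure for values of $b_*/b$ arbitrarily close to $p-1$
(Corollary~\ref{sharp}). For $p\ge5$ the answer to the third question is no:
with $K,b,\omega,b_*$ and $r$ fixed, the number of isomorphism classes of
$\euP^r$ can be exponential in $b$ (Theorem~\ref{wild}).

\section{The Galois Action in Bicyclic Extensions}

Put $W=\euO_T$, $\Lambda=W[G]$ and $L=N^\sigma$. Let $\varepsilon$ denote
augmentation. For a subgroup $H$ let $\Sigma_H$ be the sum of its elements, and
write $\Sigma=\Sigma_G$ and $\Sigma_\sigma=\Sigma_{\langle\sigma\rangle}$. Set
\[
S=\sigma-1,\qquad Z=\Theta-1,\qquad
\Phi=1+\Theta+\dots+\Theta^{p-1}=Z^{p-1}+pw\quad(w\in\Lambda).
\]
The augmentation ideal of $\Lambda$ is $\cA=(S,Z)$. The element $Z$ acts on $L$
as $\gamma-1$, and $\Phi\Sigma_\sigma=\Sigma$. We use the following results
\cite[Lemmas 3 and 13, Theorem 5, Corollary 6]{BE09}.
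\begin{itemize}
\item[(R1)] $pb_*-b<p^2e$ and $b_*\le p^2e-(p^2-p-1)b$.
\item[(R2)] $v(Zy)\ge v(y)+b_*$ for all $y\in N$. If $b_*<pb$, then
$b_*\equiv b\bmod p$ and equality holds whenever $p\nmid v(y)$.
\item[(R3)] $Z\Phi=puS$ for a unit $u$ of $W[\sigma]$.
\end{itemize}
We shall mostly use (R3) in the form
\begin{equation}\label{ZpX}
Z^p=pX,\qquad\text{where } X=uS-wZ .
\end{equation}
In particular $\Lambda/p\Lambda=\bF_q[S,Z]/(S^p,Z^p)$.

The extension $N/L$ is cyclic with break $b$, so it has the following standard
properties; see \cite[IV \S2, V \S3]{Serre}.
\begin{itemize}
\item[(S1)] $v(Sy)\ge v(y)+b$, with equality if $p\nmid v(y)$. Each $y\in N$ can
be written $y=\ell+y'$ with $\ell\in L$, $v(\ell)\ge v(y)$ and $v(y')=v(Sy)-b$
(take $\ell$ closest to $y$). Hence if $\Sigma_\sigma y=0$, then $y=Sy'$ with
$v(y')=v(y)-b$.
\item[(S2)] $\Sigma_\sigma\euP^n=L\cap\euP^{n+(p-1)b}$. Hence
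$v(\Sigma_\sigma y)=v(y)+(p-1)b$ if $v(y)\equiv b\bmod p$.
\end{itemize}
The same statements hold for $L/K$, with $\gamma-1$ and $v_L$ in place of $S$
and $v$. In particular $\Sigma\euP^n=K\cap\euP^{n+(p^2-1)b}$.

Our first lemma says that $Z$ behaves as though $b_*$ were $pb$, up to
multiples of $X$.

\begin{lem}\label{est}
For $y\in N$, $n\in\bZ$ and $i\ge0$ we have
\begin{enumerate}
\item[\rm(i)] $v(Zy)\ge\min\{v(y)+pb,\ v(Sy)+b_*-b\}$,
\item[\rm(ii)] $v(Sy)\ge\min\{v(y)+pb,\ v(Xy)\}$,
\item[\rm(iii)] $Z^i\euP^n\subseteq\euP^{n+ipb}+X\euP^{n+ib_*-b}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply $Z$ to the decomposition $y=\ell+y'$ of (S1). If
$v(Sy)<v(y)+pb$, then (i) gives $v(Zy)>v(Sy)$, so $v(Xy)=v(Sy)$. This proves
(ii).

Let $y\in\euP^n$. Then $\Sigma_\sigma Zy=Z\Sigma_\sigma y$ lies in
$L\cap\euP^{n+(2p-1)b}=\Sigma_\sigma\euP^{n+pb}$. By (S1) we can write
$Zy=y_1+uSy_2$ with $y_1\in\euP^{n+pb}$ and $y_2\in\euP^{n+b_*-b}$. Since
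$uS=X+wZ$, this gives
\[
Z\euP^n\subseteq\euP^{n+pb}+X\euP^{n+b_*-b}+Z\euP^{n+1}.
\]
Iteration removes the last term and proves (iii) for $i=1$. The general case
follows by induction, because $b_*\le pb$.
\end{proof}

By \eqref{ZpX}, the multiple of $X$ can be removed at the price of a
denominator $p$.

\begin{lem}\label{lift}
Let $\alpha\in K^*$, $n=v(\alpha)-(p^2-1)b$ and $0\le i\le p-1$. There is
$\rho\in N$ with
\[
\Sigma\rho=\alpha,\qquad v(Z^i\rho)\ge n+ipb,\qquad v(p\rho)\ge n+pb_*-b .
\]
\end{lem}

\begin{proof}
Choose $\rho_0\in\euP^n$ with $\Sigma\rho_0=\alpha$. By Lemma~\ref{est}(iii)
there is $y\in\euP^{n+ib_*-b}$ with $Z^i\rho_0-Xy\in\euP^{n+ipb}$. Put
\[
\rho=\rho_0-p^{-1}Z^{p-i}y .
\]
Then $\Sigma\rho=\alpha$ and $Z^i\rho=Z^i\rho_0-Xy$. The last inequality follows
from (R1) and (R2).
\end{proof}

Our second construction adapts the proof of \cite[Lemma 14]{BE09}.

\begin{lem}\label{xi}
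There are $\mu\in\euP^{-(p-1)b}$, $\nu\in\euP^{b_*-pb}$ and $\xi\in\euP_K$ with
\[
Z^{p-1}\nu=p\mu-\xi,\qquad \Sigma\nu=p(1-\xi).
\]
If $b_*<pb$, then $v_K(\xi)=(b_*-b)/p$.
\end{lem}

\begin{proof}
Choose $\mu_0$ with $\Sigma_\sigma\mu_0=1$ and $v(\mu_0)=-(p-1)b$. Since
$\Sigma_\sigma Z\mu_0=0$, there is $\nu$ with
\begin{equation}\label{nu}
Z\mu_0=uS\nu,\qquad v(\nu)=v(Z\mu_0)-b\ge b_*-pb .
\end{equation}
Put $\mu=\mu_0-w\nu$ and $\xi=p\mu_0-\Phi\nu=p\mu-Z^{p-1}\nu$. By (R3) and
\eqref{nu}, both $Z$ and $uS$ kill $\xi$, so $\xi\in K$. Applying
$\Sigma_\sigma$ gives $p\xi=p-\Sigma\nu$.

By (R1) we have $v(p\mu)>p(b_*-b)$, and by (R2) we have
$v(Z^{p-1}\nu)\ge p(b_*-b)$. Suppose $b_*<pb$. Then $v(\nu)=b_*-pb$, and
inductively $v(Z^j\nu)=v(\nu)+jb_*\equiv(j+1)b\bmod p$ for $j\le p-1$. Hence
$v(\xi)=p(b_*-b)$.
\end{proof}

The same construction shows that $\omega$ is always a necessary invariant.

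\begin{lem}\label{omega}
Let $N,N'$ have the same break $b$, and let $r=-(p-1)b$. If
$\euP_N^r\cong\euP_{N'}^r$ as $\Lambda$-modules, then $\omega=\omega'$.
\end{lem}

\begin{proof}
Suppose $\omega\ne\omega'$. Then $Z'-Z$ is $S$ times a unit, so on $N$ we have
$v(Z'y)=v(y)+b$ whenever $p\nmid v(y)$. Carry out the preceding construction in
$N$ with $\Theta'$ in place of $\Theta$. It gives $\mu,\nu\in\euP_N^r$ such that
$p\mu-Z'^{\,p-1}\nu$ is a unit of $\euO_K$. So for $I=(p,Z'^{\,p-1})$ we have
$I\euP_N^r\supseteq\euO_K$, whereas $I\euP_{N'}^r\subseteq\euP_{N'}$ by (R2).
The length of $M^G/(M^G\cap IM)$ therefore distinguishes $M=\euP_N^r$ from
$M=\euP_{N'}^r$.
\end{proof}

\section{Galois Module Structure above $(p-1)b$}

For $s=ip+j$ with $0\le i,j\le p-1$, define the ideal
\[
\cJ_s=(p,\ Z^iS^j,\ Z^{i+1})\subseteq\Lambda .
\]
Thus $\cJ_0=\Lambda$, and for $s\ge1$ the ideal $\cJ_s$ is the one called
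$\mathcal I_{s-1}$ in \cite[Theorem 18]{BE09}. Note that $\cJ_1=(p)+\cA$,
$\cJ_p=(p,Z)$, $\cJ_{p^2-p}=(p,Z^{p-1})$ and $\cJ_{p^2-1}=(p,\Sigma)$. We need
two more lattices:
\begin{align*}
\cE&=\cJ_1+Wp^{-1}\Sigma\ \subset\ T[G],\\
\cH&=\Lambda\,(p,0)+\Lambda\,(Z^{p-1},p^{-1}\Sigma)+(0\oplus\cJ_p)\ \subset\ T[G]^2 .
\end{align*}

Fix $r\in\bZ$. For $0\le s\le p^2-1$ put
\[
a_s=\left\lceil\frac{r+(p^2-1-s)b}{p^2}\right\rceil,\qquad
n_s=\begin{cases}a_{s-1}-a_s&\text{if }s\ge1,\\
e-a_0+a_{p^2-1}&\text{if }s=0.\end{cases}
\]
In this notation, \cite[Theorem 18]{BE09} says that
$\euP^r\cong\bigoplus_s\cJ_s^{\,n_s}$ when $b_*=pb$, where exponents denote
multiplicities. Finally put
\[
c=\left\lceil\frac{b_*-b}{p}\right\rceil,\quad h=a_{p-1}-a_{p^2-p},\quad
n_\cH=\max\{0,h-c\},\quad n_\cE=\max\{0,-n_0\}.
\]

\begin{thm}\label{main}
Suppose $b_*>(p-1)b$. Then for every $r$ there is an isomorphism of
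$\euO_T[G]$-modules
\[
\euP_N^r\ \cong\ \cM(r):=\cH^{\,n_\cH}\oplus\cE^{\,n_\cE}\oplus
\bigoplus_{s=0}^{p^2-1}\cJ_s^{\,\tilde n_s},
\qquad
\tilde n_s=\begin{cases}
n_0+n_\cE&\text{if }s=0,\\
n_s-n_\cE&\text{if }s=1,\ p^2-1,\\
n_s-n_\cH&\text{if }s=p,\ p^2-p,\\
n_s&\text{otherwise.}\end{cases}
\]
\end{thm}

The largest value of $h$, as $r$ varies, is $\lceil(p-1)^2b/p^2\rceil$. Since
$(b_*-b)/p$ is an integer when $b_*<pb$, it follows that
\begin{equation}\label{nH}
n_\cH=0\text{ for all }r\quad\Longleftrightarrow\quad b_*>(p-1+1/p)b .
\end{equation}

The elements of \S2 need not have predictable valuations, so we do not try to
show directly that they yield a basis of $\euP^r$. Instead we construct a map
$\cM(r)\to\euP^r$ and control it only on fixed points and traces. Duality then
gives a map in the other direction, and we show that the composite is an
automorphism.

\subsection{Properties of the summands}

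For a $\Lambda$-lattice $M$ put $M^\vee=\Hom_\Lambda(M,\Lambda)$. If $M$ spans
$T[G]^n$, we identify $M^\vee$ with
$\{x\in T[G]^n:x\cdot M\subseteq\Lambda\}$. If
$\lambda_1p+\lambda_2Z^{p-1}=0$ in $\Lambda$, then $\lambda_2\in\cJ_p$, and so
$\lambda_2p^{-1}\Sigma\in W\Sigma\subseteq\cJ_p$. Projection to the first
coordinate therefore gives an exact sequence
\begin{equation}\label{Hseq}
0\longrightarrow\cJ_p\longrightarrow\cH\longrightarrow\cJ_{p^2-p}\longrightarrow0 .
\end{equation}

\begin{lem}\label{dual}
We have $\cJ_s^\vee=p^{-1}\cJ_{p^2-s}$ for $1\le s\le p^2-1$. Moreover
$\cE^\vee=\cE$ and $\cH^\vee\cong\cH$.
\end{lem}

\begin{proof}
The image of $\cJ_s$ in $\bF_q[G]$ has as a basis the monomials $Z^iS^j$ with
$ip+j\ge s$. So it is annihilated by the image of $\cJ_{p^2-s}$, which has the
dimension of the full annihilator. This proves the first assertion. In
particular $\cJ_1^\vee=\Lambda+Wp^{-1}\Sigma$, and hence
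$\cE^\vee=\{x\in\cJ_1^\vee:\varepsilon(x)\in pW\}=\cE$.

The lattice $p\cH^\vee$ consists of the pairs $(x,y)$ with
\[
x\in\Lambda,\qquad y\in\cJ_{p^2-p},\qquad
xZ^{p-1}+p^{-1}\varepsilon(y)\Sigma\in p\Lambda .
\]
Put $\Psi=\Sigma_\sigma+u^{-1}wZS^{p-2}$. By \eqref{ZpX},
\[
\Psi Z^{p-1}=\Sigma+pw\,(u^{-1}XS^{p-2}-\Sigma_\sigma)\equiv\Sigma\bmod p\cJ_p .
\]
Hence $p\cH^\vee$ is generated by $(-\Psi,p)$, $(0,Z^{p-1})$ and
$\cJ_p\oplus0$. The automorphism $(x,y)\mapsto(y,\,x+p^{-1}\Psi y)$ of $T[G]^2$
carries it onto $\cH$.
\end{proof}

\begin{lem}\label{fixed}
Every nonzero direct summand of $\cJ_s$ or of $\cH$ has a nonzero $G$-fixed
element.
\end{lem}

\begin{proof}
Let $H=\langle\gamma^i\sigma^j\rangle$ have order $p$. In
$\Lambda/\cJ_p=\bF_q[S]/(S^p)$ we have
$\gamma^i\sigma^j-1\equiv(j-i\omega)S\bmod S^2$, and $j-i\omega\neq0$. So
$\Lambda/\cJ_p$ is free over $\bF_q[H]$, and in particular
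$\Sigma_H\notin\cJ_p$. The module $\Lambda/\cJ_{p^2-p}$ is filtered by copies of
$\Lambda/\cJ_p$, so it too is free over $\bF_q[H]$. Thus the lattices $\cJ_p$
and $\cJ_{p^2-p}$ are cohomologically trivial over $H$, and hence free over
$W[H]$ \cite[IX \S5]{Serre}. By \eqref{Hseq}, every summand of $\cH$ is free
over $W[H]$. As $H$ is arbitrary, the character of such a summand vanishes away
from the identity. It is therefore a multiple of the regular character.

A nonzero summand of $\cJ_s$ without fixed elements comes from an idempotent
$\iota\ne0$ of $T[G]$ with $\varepsilon(\iota)=0$ and
$\iota\cJ_s\subseteq\cJ_s$. Then $\iota$ is a sum of some of the $p+1$ primitive
idempotents $p^{-1}\Sigma_H-p^{-2}\Sigma$. Since $p\iota\in\Lambda$, exactly $p$
of them occur. So $1-\iota=p^{-1}\Sigma_H$ for some $H$ of order $p$. This is
impossible for $s=0$. For $s\ge1$ it gives $\Sigma_H\in\cJ_s$ and
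$\Sigma_H\cJ_s\subseteq p\Lambda$. Then
$\Sigma_H\in\cJ_s\cap\cJ_{p^2-s}\subseteq\cJ_p$, a contradiction.
\end{proof}

\subsection{Construction of the isomorphism}

Assume $b_*>(p-1)b$. By (R1),
\begin{equation}\label{ebig}
p^2e>(p^2-2)b .
\end{equation}

\begin{prop}\label{map}
The integers $\tilde n_s$ are nonnegative. There is a $\Lambda$-homomorphism
$\phi:\cM(r)\to\euP^r$ which induces bijections $\cM(r)^G\to(\euP^r)^G$ and
$\Sigma\cM(r)\to\Sigma\euP^r$.
\end{prop}

\begin{proof}
Put $A=\max\{a_{p^2-1},\,a_0-e\}$ and $B=\min\{a_0,\,a_{p^2-1}+e\}$. Consider
the $e$ integers $m$ with $A\le m<A+e$. We say that $m$ has type $0$ if
$m\ge B$. Otherwise its type is the $s\ge1$ with $a_s\le m<a_{s-1}$. By
\eqref{ebig} we have $A\le a_{p^2-2}$ and $B\ge a_1$. So $|n_0|$ integers have
type $0$, $n_s-n_\cE$ have type $s$ for $s=1,p^2-1$, and $n_s$ have type $s$ for
the other $s$. Put $v_m=p^2m-(p^2-1)b$, so that
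\[
m\ge a_s\quad\Longleftrightarrow\quad v_m+sb\ge r .
\]
For each $m$ we choose $\rho_m\in N$ with $v_K(\Sigma\rho_m)=m$ as follows.

\emph{Case 1: type $0$ or $p^2-1$.} Take any $\rho_m$ with $v(\rho_m)=v_m$; its
trace has the required valuation by (S2). If $m$ has type $0$ and $n_0>0$, then
$m\ge a_0$, so $\Lambda\rho_m\subseteq\euP^r$. If $m$ has type $0$ and $n_0<0$,
then $m\ge a_1$ and $m-e\ge a_{p^2-1}$, so $\cE\rho_m\subseteq\euP^r$. If $m$ has
type $p^2-1$, then $m+e\ge a_0$ and $m\ge a_{p^2-1}$, so
$\cJ_{p^2-1}\rho_m\subseteq\euP^r$.

\emph{Case 2: type $s=ip+j$ with $1\le s\le p^2-p$, and $v_m+pb_*-b\ge r$.}
Take $\rho_m$ from Lemma~\ref{lift}, for any $\alpha$ with $v_K(\alpha)=m$.
Since $b_*\ge jb$, both $Z^iS^j\rho_m$ and $Z^{i+1}\rho_m$ have valuation at
least $v_m+sb$. So $\cJ_s\rho_m\subseteq\euP^r$. The condition
$v_m+pb_*-b\ge r$ holds automatically if $b_*=pb$. It also holds if $s<p^2-p$,
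because $pb_*-b>(p^2-p-1)b$.

\emph{Case 3: type $s=p^2-p+j$ with $1\le j\le p-2$.} Choose $\alpha\in K$ with
$v_K(\alpha)=m$, and put $\rho_m=p^{-1}\alpha\nu$ with $\nu$ as in
Lemma~\ref{xi}. Then $\Sigma\rho_m=\alpha(1-\xi)$, and
\begin{equation}\label{case3}
v(p\rho_m)>v_m+(p^2-2)b,\qquad
Z^{p-1}\rho_m+p^{-1}\alpha\xi=\alpha\mu\in\euP^{v_m+(p^2-p)b}.
\end{equation}
Since $S$ kills $\alpha\xi$, we obtain $\cJ_s\rho_m\subseteq\euP^r$.

\emph{Case 4: the remaining $m$.} These have type $p^2-p$, and occur only when
$b_*<pb$. (If $b_*=pb$, then $n_\cH=0$ by \eqref{nH}.) Now
$v_m+pb_*-b=v_{m+c}+(p-1)b$, so they satisfy
\[
a_{p^2-p}\le m<a_{p-1}-c .
\]
Since $p^2c>(p^2-2p)b$, we have $a_{p-1}-c\le a_{p^2-p-1}$ and
$a_{p^2-p}+c\ge a_p$. So all $n_\cH$ integers in this interval belong to Case 4,
and for each of them $m+c$ has type $p$. Define $\rho_m$ as in Case 3. Since
$v_K(\xi)=c$, we may choose $\rho_{m+c}$ in Case 2 to have trace $\alpha\xi$.
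Then \eqref{case3} shows that $(x,y)\mapsto x\rho_m+y\rho_{m+c}$ maps $\cH$ into
$\euP^r$. For these $m$ we use this one map in place of separate maps from
$\cJ_{p^2-p}$ and $\cJ_p$.

Together these maps define $\phi$. From the definitions and \eqref{Hseq},
\begin{gather*}
\cJ_s^G=W\Sigma,\qquad \cH^G=(W\Sigma)^2,\qquad \cE^G=Wp^{-1}\Sigma,\\
\Sigma\Lambda=W\Sigma,\qquad \Sigma\cH=(pW\Sigma)^2,\qquad
\Sigma\cE=\Sigma\cJ_s=pW\Sigma\quad(s\ge1).
\end{gather*}
So $\phi$ sends a $W$-basis of $\cM(r)^G$ to elements of $K$ whose valuations
are the $e$ consecutive integers starting at $a_{p^2-1}$. These form a basis of
$(\euP^r)^G$. Likewise it sends a basis of $\Sigma\cM(r)$ to elements whose
valuations are the $e$ consecutive integers starting at $a_0$. These form a
basis of $\Sigma\euP^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d_K$ be the exponent of the different of $K/T$. That of $N/T$ is
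$d=p^2d_K+(p^2-1)(b+1)$. Put $r^*=-d-r$ and
\[
\langle y,y^*\rangle=\sum_{g\in G}\Tr_{N/T}(y^*\cdot g^{-1}y)\,g\ \in T[G]
\qquad(y,y^*\in N).
\]
This pairing identifies $(\euP^r)^\vee$ with $\euP^{r^*}$, on which $g$ now acts
as $g^{-1}$. Replacing $\gamma,\sigma$ by their inverses changes neither
$\omega$ nor $b_*$ \cite[\S2]{BE09}. So Proposition~\ref{map} also gives a map
$\phi^*:\cM(r^*)\to(\euP^r)^\vee$, built from elements $\rho_m^*$.

A direct calculation gives $a_s(r^*)=-d_K-a_{p^2-1-s}(r)$. Hence
$n_s(r^*)=n_{p^2-s}(r)$ for $s\ge1$, while $n_0$ and $h$ are the same for $r^*$
and $r$. By Lemma~\ref{dual} we may identify $\cM(r^*)^\vee$ with $\cM(r)$,
summand by summand. The transpose of $\phi^*$ is then a map
$\psi:\euP^r\to\cM(r)$. For every lattice $M$ there is a natural isomorphism
$(M^\vee)^G\cong\Hom_W(\Sigma M,W)$. Since $\phi^*$ is bijective on traces,
$\psi$ is bijective on fixed points. So the endomorphism $\theta=\psi\phi$ of
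$\cM(r)$ is bijective on fixed points. Both $\cM(r)$ and $\euP^r$ have rank
$p^2e$ over $W$, so it suffices to prove that $\theta$ is an automorphism.

Write $\cM(r)=\cE^{n_\cE}\oplus\cM_1$, and let $\theta_{ij}$ be the corresponding
blocks of $\theta$. We first show that $\theta_{11}$ is invertible. We may assume
$n_\cE>0$. Then $\theta_{11}$ is given by the matrix
\[
x_{ml}=\langle\rho_m,\ \rho^*_{e-1-d_K-l}\rangle,\qquad B\le m,l<a_0,
\]
and all the elements involved come from Case 1. Each $x_{ml}$ preserves $\cE$, so
$\chi(x_{ml})$ is integral for every character $\chi$ of $G$.

Suppose $m\ge l$. The augmentation $\varepsilon(x_{ml})$ is the trace from $K$ to
$T$ of an element of valuation $e-1-d_K+m-l$. So it is a unit if $m=l$, and it
lies in $pW$ if $m>l$. Moreover, by \eqref{ebig},
\[
v(\rho_m\,\rho^*_{e-1-d_K-l})\ge-d-1+p^2e-(p^2-1)b\ge-d-b .
\]
Since $\cJ_1$ raises valuations by at least $b$, it follows that
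$x_{ml}\in\cJ_1^\vee=\Lambda+Wp^{-1}\Sigma$. On this ring every $\chi$ is
congruent to $\varepsilon$ modulo the maximal ideal. Thus each matrix
$(\chi(x_{ml}))$ reduces to a triangular matrix with nonzero diagonal entries.
The determinant of $\theta_{11}$ over $W$ is the product of their determinants,
so $\theta_{11}$ is invertible.

It remains to treat the endomorphism
$\theta_1=\theta_{22}-\theta_{21}\theta_{11}^{-1}\theta_{12}$ of $\cM_1$, which is
bijective on fixed points. By Fitting's lemma, $\cM_1$ is the direct sum of a
lattice on which $\theta_1$ is bijective and a lattice on which it is
topologically nilpotent. The second has no nonzero fixed element. By the
Krull--Schmidt theorem \cite[Theorem 6.12]{CR} and Lemma~\ref{fixed}, it is zero.
\end{proof}

\subsection{Near maximal refined ramification}

Theorem~\ref{main} and \eqref{nH} settle the conjecture of Byott and Elder.

\begin{cor}\label{conj}
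For $b_*>(p-1+1/p)b$, the $\euO_T[G]$-structure of $\euP_N^r$ does not depend on
$b_*$. If moreover $n_0\ge0$, as is the case for every $r$ when
$b<p^2e/(p^2-1)$, then
\[
\euP_N^r\cong\bigoplus_{s=0}^{p^2-1}\cJ_s^{\,n_s}.
\]
\end{cor}

By (R1), the inequality $b<p^2e/(p^2-1)$ holds whenever $K$ has an extension
with break $b$ and $b_*=pb$. If it fails, then $n_0<0$ for $r=0$. The
conjectured formula then has a negative exponent, and the summands $\cE$ supply
the correction. This does happen under near maximal refined ramification:
by \cite[Theorem 5]{BE09}, an example is $p=3$, $e=7$, $b=8$, $b_*=23$.

\begin{cor}\label{class}
Let $N,N'$ have the same break $b$, and suppose $b_*,b_*'>(p-1)b$. Then
$\euP_N^r\cong\euP_{N'}^r$ for all $r$ if and only if
\[
\omega=\omega'\quad\text{and}\quad
\min\{b_*,(p-1+1/p)b\}=\min\{b_*',(p-1+1/p)b\}.
\]
\end{cor}

\begin{proof}
The conditions are sufficient by Theorem~\ref{main} and \eqref{nH}. Conversely,
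Lemma~\ref{omega} gives $\omega=\omega'$. Consider the dimension of the image of
$M^G\cap\cJ_{p^2-p}M$ in $M^G/pM^G$, which is additive in $M$. It is zero for
$M=\cJ_p\oplus\cJ_{p^2-p}$, by Lemma~\ref{dual}. It is nonzero for $M=\cH$,
because $(0,\Sigma)\in\cJ_{p^2-p}\cH$. Hence $n_\cH=n_\cH'$ for every $r$. If
$b_*<(p-1+1/p)b$, choose $r$ with $n_\cH>0$. Then $c'=c$ and $b_*'<pb$, so
$b_*'=b_*$. The same holds with $N$ and $N'$ interchanged.
\end{proof}

\section{Galois Module Structure below $(p-1)b$}

We now drop the assumption on $b_*$. Take $\mu_0$ and $\nu$ as in \eqref{nu}. By
(S1) there is $x$ with $v(x)=-b$ and $Sx=1-p\mu_0$. The element
\begin{equation}\label{eta0}
\eta=Zx+pu\nu
\end{equation}
is killed by $S$. Since $v(p)>p(p-1)b$, we have found $x\in N$ and $\eta\in L$
with
\begin{equation}\label{eta}
v(x)=-b,\qquad Sx\equiv1\quad\text{and}\quad Zx\equiv\eta\pmod{\euP^{(p-1)b}} .
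\end{equation}
By Lemma~\ref{est}(i), the class of $\eta$ modulo $\euP^{(p-1)b}$ is the same for
all pairs satisfying \eqref{eta}. Elements like $x$ underlie the construction of
Galois scaffolds in \cite{Elder}, and for Kummer extensions an element playing
the role of $\eta$ appears in \cite[Proposition 10]{BE09}. By (R2),
\[
b_*=\min\{pb,\ b+v(\eta)\}.
\]
So $b_*$ records only the valuation of $\eta$. We shall see that the ideals can
record much more.

\subsection{A further break}

Measuring the distance from $\eta$ to $K$, in place of the distance to $0$, gives
the integer
\[
b_{**}=\min\Bigl\{pb,\ b+\sup_{\kappa\in K}v(\eta-\kappa)\Bigr\}\ \ge\ b_* .
\]

\begin{thm}\label{third}
Let $N,N'$ have the same break $b$. If $\euP_N^r\cong\euP_{N'}^r$ as
$\euO_T[G]$-modules for all $r$, then
\[
\min\{b_{**},(p-1)b\}=\min\{b_{**}',(p-1)b\}.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{omega} we have $\omega=\omega'$, so the elements $Z,\Phi,u$ of
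$\Lambda$ are the same for $N$ and $N'$. For a lattice $M$ define
\[
R(M)=M^G\cap\{\,Sy+\Phi z:\ y,z\in M,\ \ Zy+puz\in M^G+\Sigma_\sigma M\,\}.
\]
We claim that
\begin{equation}\label{R}
R(\euP^r)=K\cap\euP^{\,r+\max\{b,\ pb-b_{**}\}} .
\end{equation}
This proves the theorem, because the lengths of $(\euP^r)^G/R(\euP^r)$ for
$0\le r<p^2$ then add up to $pb-\min\{b_{**},(p-1)b\}$.

Suppose that $\kappa=Sy+\Phi z$ lies in $K$, with $y,z\in\euP^r$. Then
$v(\kappa)\ge r+b$. The element $\lambda=Zy+puz$ lies in $L$, since
$S\lambda=Z\kappa=0$. We have $y-\kappa x\in\euP^r$ and
$S(y-\kappa x)\in\euP^{r+(p-1)b}$. So Lemma~\ref{est}(i) gives
$\lambda\equiv\kappa\eta\bmod\euP^{r+(p-1)b}$. By (S2), it follows that
\[
\lambda\in(\euP^r)^G+\Sigma_\sigma\euP^r
\ \Longleftrightarrow\ \kappa\eta\in K+\euP^{r+(p-1)b}
\ \Longleftrightarrow\ v(\kappa)\ge r+pb-b_{**}.
\]

It remains to show that each $\kappa$ in the right side of \eqref{R} has the form
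$Sy+\Phi z$ with $y,z\in\euP^r$. Take $\eta$ as in \eqref{eta0}. By
Lemma~\ref{xi}, $\Tr_{L/K}\eta=p\,\varepsilon(u)(1-\xi)$. So
$\Tr_{L/K}(\eta-\kappa')$ has valuation $v(p)$ for every $\kappa'\in\euP_K$. By
(S2) for $L/K$, this gives $v(\eta-\kappa')\le p^2e-p(p-1)b$, an inequality which
is trivial for the other $\kappa'\in K$. Hence
$pb-b_{**}\ge(p^2-1)b-p^2e$, and therefore $p\kappa=\Sigma z$ for some
$z\in\euP^r$. Now $\kappa-\Phi z$ lies in $\euP^{r+b}$ and is killed by
$\Sigma_\sigma$. By (S1) it equals $Sy$ for some $y\in\euP^r$.
\end{proof}

\subsection{Extensions with prescribed $\eta$}

For the rest of \S4 we assume $b\le e$, and we fix a root of unity $\omega\in T$
outside $\bZ_p$. Let $L/K$ be cyclic of degree $p$, with generator $\gamma$ and
break $b$ prime to $p$. By (S2) there is $\lambda_0\in L$ with
\begin{equation}\label{l0}
\Tr_{L/K}\lambda_0=1,\qquad v_L(p\lambda_0)=pe-(p-1)b\ge b .
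\end{equation}
The next lemma uses Artin--Schreier equations in characteristic zero \cite{MW},
which also show that such an $L$ exists. A similar calculation in characteristic
$p$ is in \cite[\S3.2]{EK}.

\begin{lem}\label{real}
Let $\eta\in\euP_L$ satisfy $\Tr_{L/K}\eta=0$. Then there is a fully ramified
bicyclic extension $N/K$ with $N^\sigma=L$, with the single break $b$ and the
given $\omega$, in which \eqref{eta} holds for some $x$.
\end{lem}

\begin{proof}
By (S1) for $L/K$, there is $z\in L$ with $v_L(z)=-b$ and
$(\gamma-1)z=\omega(1-p\lambda_0)-\eta$. Then
$(\gamma-1)(z^p-z)\equiv\omega^p-\omega\bmod\euP_L$ is a unit. By (S1) again,
there is $\beta\in K$ with $v_L(z^p-z-\beta)=-b$. In particular
$v_K(\beta)=-b$.

Let $y^p-y=\beta$. As a polynomial in $Y$, the expression
$(y+Y)^p-(y+Y)-\beta$ is congruent to $Y^p-Y$ modulo $py^{p-1}$, and
$v_L(py^{p-1})\ge b$. By Hensel's lemma, $K(y)/K$ is cyclic of degree $p$, with a
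generator $\sigma$ such that $\sigma y\equiv y+1\bmod py^{p-1}$.

Put $N=L(y)$ and $x=y-z$. Then $x^p-x\equiv\beta-(z^p-z)\bmod pz^p$, and
$v_L(pz^p)\ge0$. So $v_L(x)=-b/p$, and $N/K$ is fully ramified and bicyclic.
Extend $\gamma$ so that it fixes $y$, and $\sigma$ so that it fixes $L$. Then
\[
(\sigma-1)x\equiv1,\qquad(\gamma-1)x\equiv-\omega+\eta\pmod{\euP^{pb}} .
\]
Every $g\ne1$ moves $x$ by a unit, so $b$ is the only break. Taking $\rho=1/x$ in
\S1.1 shows that $\omega$ is the root of unity attached to $N$. Finally
$\Theta x\equiv\gamma(x+\omega)\equiv x+\eta\bmod\euP^{pb}$.
\end{proof}

By (S1), $L$ has elements of trace zero of every valuation
$v_L\not\equiv b\bmod p$. We can now show that the constant $p-1$ in
Theorem~\ref{main} cannot be lowered.

\begin{cor}\label{sharp}
Let $b\le e$ be prime to $p$. Let $b_*\equiv b\bmod p^2$ with
$b<b_*<(p-1)b-2p$. Then $K$ has two extensions $N,N'$, both with invariants
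$b,\omega,b_*$, such that $\euP_N^r\not\cong\euP_{N'}^r$ for some $r$.
\end{cor}

\begin{proof}
The integer $c=(b_*-b)/p$ is divisible by $p$, so there is $\kappa\in K$ with
$v_L(\kappa)=c$. Choose $\delta\in L$ of trace zero with
$v_L(\delta)\in\{c+1,c+2\}$. Apply Lemma~\ref{real} to
$\eta=\kappa(1-p\lambda_0)$ and to $\eta'=\eta+\delta$. Both extensions have
second refined break $b_*$. However $b_{**}=pb$, while
$b_{**}'\le b_*+2p<(p-1)b$. Now use Theorem~\ref{third}.
\end{proof}

\subsection{Unboundedly many invariants}

\begin{thm}\label{wild}
Let $p\ge5$, $b\le e$ and $b\equiv2\bmod p$. Suppose that
\[
n=\left\lfloor\frac{(p-3)b-2p}{p^2}\right\rfloor\ge1 .
\]
Fix $r$. As $N$ runs over the extensions of $K$ with invariants $b$, $\omega$ and
$b_*=b+p$, the ideals $\euP_N^r$ fall into at least $q^{(p-3)(n-1)}$ isomorphism
classes of $\euO_T[G]$-modules.
\end{thm}

We shall show that $\euP^r$ determines, to high precision, the linear relations
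among the traces
\[
\tau_j=\Tr_{L/K}(\eta^j).
\]
This requires a finer form of Lemma~\ref{est}(i). For $x,\eta$ as in \eqref{eta},
put
\[
F=\sum_{j=0}^{p-1}\euO_Lx^j,\qquad F_m=\euP_L^mF,\qquad
\mu_1=\frac{x^{p-1}}{\Sigma_\sigma(x^{p-1})} .
\]
The denominator is a unit by (S2), and $v(S^j\mu_1)=(j-p+1)b$ for $0\le j<p$.

\begin{lem}\label{Delta}
The module $F$ is $G$-stable and is free over $\euO_L[\sigma]$ on $\mu_1$. There
is $\Delta\in\euP_L[\sigma]$ with
$\varepsilon(\Delta)\equiv\eta\bmod\euP^{(p-1)b}$ such that, for all $m$,
\[
(Z-S\Delta)F_m\subseteq F_{m+b},\qquad (Z-S\Delta)\euP^m\subseteq\euP^{m+pb}.
\]
\end{lem}

\begin{proof}
We have $\euP\subseteq F_1$. So \eqref{eta} gives $\sigma x^j\equiv(x+1)^j$ and
$\gamma x^j\equiv(x-\omega)^j$ modulo $F_1$ for $j<p$. Thus $F$ is $G$-stable,
and $F/F_1$ is the space of polynomials of degree less than $p$ over $\bF_q$,
with $\sigma$ and $\gamma$ acting as translation by $1$ and $-\omega$. This space
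is free over $\bF_q[\sigma]$ on $x^{p-1}$, so $F$ is free on $\mu_1$ by
Nakayama's lemma.

By Newton's interpolation formula, $\sigma^{[\omega]}$ acts on $F/F_1$ as
translation by $\omega$. Hence $Z\mu_1\in F_1$. Since $\Sigma_\sigma Z\mu_1=0$, we
get $Z\mu_1=S\Delta\mu_1$ with $\Delta\in\euP_L[\sigma]$. For $\lambda_j\in L$ it
follows that
\[
(Z-S\Delta)\sum_{j<p}\lambda_jS^j\mu_1=\sum_{j<p}(Z\lambda_j)\,\Theta S^j\mu_1 .
\]
This proves both inclusions. Applying the second to $x$ gives
$\eta\equiv\Delta Sx\equiv\varepsilon(\Delta)\bmod\euP^{(p-1)b}$.
\end{proof}

\begin{prop}\label{rel}
Let $p\ge5$, and let $N,N'$ have the same $b\le e$ and the same $\omega$. Let
$\phi:\euP_N^r\to\euP_{N'}^r$ be a $\Lambda$-homomorphism, and put
$I=K\cap\euP^{r+b}$. Then $\phi(I)\subseteq I$. Moreover, for any finite family of
elements $\kappa_j\in I$,
\[
\sum_j\kappa_j\tau_j=0\quad\Longrightarrow\quad
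v\Bigl(\sum_j\phi(\kappa_j)\tau_j'\Bigr)\ge r+(p^2-2)b .
\]
\end{prop}

\begin{proof}
Put $M=\euP_N^r$, $t=r+(p-2)b$ and $\cK=\phi^{-1}(\euP_{N'}^t)$. The submodule
$\cK$ contains $\cA^{p-2}M$, $pM$ and $\Sigma_\sigma M$. Define $m_0$ by
$\euP_L^{m_0}=L\cap\euP^{r+b}$. Comparing valuations, and using $b\le e$, we find
\[
F_{m_0+b}\subseteq M,\qquad S^{p-2}F_{m_0}\subseteq M,\qquad
pF_{m_0-b}\subseteq\euP^t .
\]
For $\lambda\in\euP_L^{m_0}$ put $f(\lambda)=\phi(\lambda S^{p-1}\mu_1)$. This
lies in $S\euP_{N'}^r$. All congruences in $N'$ below are modulo $\euP_{N'}^t$.

\emph{Step 1: $\cA\,pF_m\subseteq\cK$ for $m\ge m_0-b$.} This is clear for large
$m$, and we use descending induction. Lemma~\ref{Delta} gives
$ZF_m\subseteq F_{m+b}+SF_{m+1}$. By iteration,
\[
Z^pF_m\subseteq\cA^{p-2}F_{m+2b}+S^{p-1}F_{m+b}+S^pF_{m+1}.
\]
Recall that $S^p\in pS\,\bZ[\sigma]$. So for $\rho\in F_m$ we can write
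\[
X(p\rho)=Z^p\rho=y_1+\lambda S^{p-1}\mu_1+y_2
\]
with $y_1\in\cA^{p-2}M$, $\lambda\in L$ and $y_2\in S\,pF_{m+1}$. The elements
$X(p\rho)$, $y_1$ and $y_2$ lie in $\euP^t$. Hence $v(\lambda)\ge t$, and so
$\lambda S\mu_1\in M$. All three terms on the right therefore lie in $\cK$, the
last by induction. Thus $X\phi(p\rho)\equiv0$. Parts (ii) and (i) of
Lemma~\ref{est}, applied in $N'$, now give $S\phi(p\rho)\equiv Z\phi(p\rho)\equiv0$.

\emph{Step 2: $f(\eta\lambda)\equiv\eta'f(\lambda)$.} Put
$y=\lambda S^{p-2}\mu_1\in M$. By Lemma~\ref{Delta}, both $(Z-S\Delta)y$ and
$(\varepsilon(\Delta)-\eta)Sy$ lie in $S^{p-2}M$. The elements $S^2y$ and
$(\Delta-\varepsilon(\Delta))Sy$ lie in $S^pF_{m_0}$, which is contained in $\cK$
by Step 1. Hence $Zy-\eta Sy\in\cK$ and $S^2\phi(y)\equiv0$. Using
Lemma~\ref{Delta} in $N'$, we get
\[
f(\eta\lambda)\equiv Z\phi(y)\equiv\Delta'S\phi(y)\equiv\eta'S\phi(y)
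=\eta'f(\lambda).
\]

\emph{Step 3: $f(\lambda)\equiv\phi(\lambda)$ if $\Tr_{L/K}\lambda=0$ or if
$\lambda\in I$.} Since $\Sigma_\sigma\equiv S^{p-1}\bmod p$, the difference
$\lambda-\lambda S^{p-1}\mu_1$ lies in $\Lambda\cdot p\lambda\mu_1$. So it
suffices to show that $p\lambda\mu_1\in\cK$. If $\lambda$ has trace zero, then
$\lambda=Z\lambda_1$ with $\lambda_1\in\euP_L^{m_0-b}$, and
\[
\lambda\mu_1=Z(\lambda_1\mu_1)-S\bigl(\gamma(\lambda_1)\Delta\mu_1\bigr)
\in\cA F_{m_0-b}.
\]
Step 1 applies. If $\lambda\in I$, then $\lambda(1-p\lambda_0)$ has trace zero,
and $p\lambda_0\lambda\mu_1\in M$ by \eqref{l0}. So again
$p\lambda\mu_1\in\cK$.

Step 3 shows that $\phi(I)\subseteq I$. Now suppose $\sum\kappa_j\tau_j=0$. Then
$\lambda=\sum\kappa_j\eta^j$ has trace zero from $L$ to $K$, so $\phi(\lambda)$ is
an element of $L'$ with trace zero. By Steps 2 and 3,
$\phi(\lambda)\equiv\sum\phi(\kappa_j)\eta'^{\,j}$. The trace from $L'$ to $K$
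raises $v$ by at least $p(p-1)b$, and $t+p(p-1)b=r+(p^2-2)b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
Fix $L$, and let $\eta$ run over the elements of trace zero with $v_L(\eta)=1$.
For each of them Lemma~\ref{real} gives an extension with $b_*=b+p$. Since
$b\equiv2\bmod p$, (S2) shows that $v_L(\tau_2)=2+(p-1)b$. It also shows that for
$\lambda\in L^*$,
\begin{equation}\label{trace}
v_K\bigl(\Tr_{L/K}(\lambda)/\tau_2\bigr)\ge\frac{v_L(\lambda)-2}{p},
\end{equation}
with equality when the right side is an integer. So
$\bar\tau_j=\tau_j/\tau_2$ lies in $\euP_K$ for $j\ge3$, and
$\pi=\bar\tau_{p+2}$ is a uniformizer of $K$. For $3\le j\le p-1$ write
$\bar\tau_j=P_j(\pi)$ with $P_j\in W[Y]$. Since $n\le e$, the image $\bar P_j$ of
$P_j$ in $\bF_q[Y]/(Y^n)$ is well defined. Its constant term is zero.

We claim that the $\bar P_j$ depend only on the isomorphism class of $\euP_N^r$.
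Let $\phi:\euP_N^r\to\euP_{N'}^r$ be an isomorphism. Then $\phi(I)=I$. For
$\kappa\in I$ and $j\ge3$, apply Proposition~\ref{rel} to the relation
$\kappa\tau_j-(\bar\tau_j\kappa)\tau_2=0$, and divide by $\tau_2'$. We find that
$\phi(\bar\tau_j\kappa)-\bar\tau_j'\phi(\kappa)$ has valuation at least
$r+(p-2)b-2p\ge r+b+p^2n$. Thus
\[
\phi(\bar\tau_j\kappa)\equiv\bar\tau_j'\,\phi(\kappa)\bmod\euP_K^nI .
\]
This applies in particular to $\pi$. Since $\phi$ is $W$-linear, it follows that
$\bar\tau_j'\equiv P_j(\pi')\bmod\euP_K^n$, which proves the claim.

It remains to show that all $q^{(p-3)(n-1)}$ tuples
$(\bar P_3,\dots,\bar P_{p-1})$ with zero constant terms occur. Let $1\le i<n$ and
$3\le l\le p-1$. The integer $pi+3-l$ is greater than $1$ and is not congruent to
$b$ modulo $p$. Choose $\delta\in L$ of trace zero with this valuation, and
replace $\eta$ by $\eta+a\delta$, where $a\in W$.

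By \eqref{trace}, the change in $\tau_j$, divided by $\tau_2$, has valuation at
least $i+(j-l)/p$. So it lies in $\euP_K^i$ for all $j\ge2$, and in
$\euP_K^{i+1}$ for $j>l$. For $j=l$ it is congruent modulo $\euP_K^{i+1}$ to $a$
times the element $l\Tr_{L/K}(\eta^{l-1}\delta)/\tau_2$, which has valuation
exactly $i$. The change in the denominator $\tau_2$ affects the $\bar\tau_j$ with
$j\ge3$ only by elements of $\euP_K^{i+1}$.

Hence $\pi$ is unchanged modulo $\euP_K^{i+1}$. All the $\bar P_j$ are unchanged
modulo $Y^i$, and those with $j>l$ are unchanged modulo $Y^{i+1}$. By choosing
$a$ we can give the coefficient of $Y^i$ in $\bar P_l$ any value. Taking
$i=1,\dots,n-1$ in turn, and for each $i$ taking $l=p-1,\dots,3$, we can prescribe
all the coefficients.
\end{proof}

\section{Conclusion}

The range of the second refined break falls into three parts. Above
$(p-1+1/p)b$, the structure of the ideals is determined by $b$ and $\omega$.
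Between $(p-1)b$ and $(p-1+1/p)b$ it also depends on $b_*$, but only through the
multiplicity of the single lattice $\cH$. Below $(p-1)b$, these invariants are in
general insufficient.

For $p\ge5$ the insufficiency cannot be cured by defining more breaks. Fix $q$ and
let $e$ grow. A fixed number of integers of size $O(e)$, together with a fixed
number of elements of $\bF_q$, can separate only polynomially many classes.
Theorem~\ref{wild} gives exponentially many. For related results on curves in
characteristic $p$ with an action of $C_p^2$, see \cite{BC,Garnek}.

We have not described the structure explicitly for $b_*<(p-1)b$, nor decided for
each individual pair $(b,b_*)$ in that range whether $b$, $\omega$ and $b_*$
suffice. Theorem~\ref{wild} says nothing about $p=3$, and we do not know whether
$b$, $\omega$, $b_*$ and $b_{**}$ form a complete set of invariants in that case.

\end{document}
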